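\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}

\begin{document}

\title{The tame Riemann existence problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 14G17, 13N10, 03D35}

\begin{abstract}
We prove that in characteristic $p$ no algorithm decides whether the tame fundamental group of $\PP^1-\{0,1,\infty\}$ has a homomorphism to a fixed reductive group over $\Fb$ with local monodromy in given constructible sets. We also show that tame representations and regular singular stratified bundles solve the same systems of linear equations in their exponents, and that this fails once one inequation is allowed. The main tool is a simulation of counter machines by Frobenius pullback.
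\end{abstract}
\maketitle

Let $X=\PP^1_k-\{0,1,\infty\}$, with $k$ algebraically closed. In characteristic zero, Riemann's existence theorem describes the coverings of $X$ together with their ramification: the fundamental group has inertia generators $\gamma_0,\gamma_1,\gamma_\infty$ and the single relation $\gamma_0\gamma_1\gamma_\infty=1$. Let $G$ be a linear algebraic group over $\Fb$ and let $C_0,C_1,C_\infty\subset G$ be constructible and stable under conjugation. Then a continuous homomorphism to $G(\Fb)$ sending each $\gamma_i$ into $C_i$ exists exactly when $1\in C_0C_1C_\infty$, and elimination theory decides this.

In characteristic $p$, Grothendieck showed that the tame fundamental group $\pi^t(X)$ is a quotient of the same group, and determined its prime-to-$p$ part \cite[XIII]{SGA1}. To describe $\pi^t(X)$ with its inertia generators is a long-standing problem (see \cite[\S2]{HOPS}). Existence criteria are known for special ramification types, for instance by Bouw--Wewers \cite{BW} and Osserman \cite{Oss}. Our first goal is to show that there is no general criterion, even for one fixed group $G$.

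\begin{mainthm}[see Thm.~\ref{thm:undec}]\label{thm:1}
Let $k$ be algebraically closed of characteristic $p>0$. There are a (disconnected) reductive group $G$ over $\Fb$ and conjugacy classes $C_0,C_\infty\subset G$ for which the following problem is undecidable: given a constructible subset $C_1\subset G$ stable under conjugation, is there a continuous homomorphism $\rho:\pi^t(X)\to G(\Fb)$ with $\rho(\gamma_i)\in C_i$ for $i=0,1,\infty$?
\end{mainthm}

Our second goal concerns how far tame coverings control regular singular stratified bundles. Over $\mathbb{C}$, the theorem of Mal\v{c}ev and Grothendieck \cite{Gro} rests on a specialization principle: finitely many equations and inequations satisfied by a representation are also satisfied by a representation over a finite field. Gieseker's conjecture \cite{Gie} transposes that theorem to characteristic $p$. Esnault and Mehta \cite{EM} proved it for projective varieties, by finding bundles with finite monodromy in the Zariski closure of the Frobenius descents of a stratified bundle; see \cite{Lan} for relative versions. The tame form of the conjecture was proposed in \cite{Esn,Kin13}, and Battiston \cite{Bat} proved it for homogeneous spaces.

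On an open curve the basic invariants of both tame representations and regular singular stratified bundles are the exponents. We determine whether the specialization principle holds for linear conditions on them (see Definition~\ref{def:system}). It does for equations.

\begin{mainthm}[see Thm.~\ref{thm:eq}]\label{thm:2}
Let $S\subset\mathbb{A}^1(\Fb)$ be finite. A system of linear equations in the exponents has a solution by regular singular stratified bundles on $\PP^1_k-S$ if and only if it has a solution by tame representations. Whether it does is decidable.
\end{mainthm}

A single inequation destroys it.

\begin{mainthm}[see Thm.~\ref{thm:fail}]\label{thm:3}
Assume $k\neq\Fb$. There are a set $S$ of six points, a system of linear equations in the exponents of rank two objects on $\PP^1_k-S$, and an integral linear form $\beta$ in these exponents, with the following properties. The form $\beta$ vanishes on every solution by tame representations, but it takes an irrational value on some solution by regular singular stratified bundles.
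\end{mainthm}

Thus a stratified bundle can have local monodromy of infinite order in a direction which no tame covering of the same type detects. This is a failure of the approximation principle behind the tame Gieseker conjecture. It neither proves nor disproves that conjecture or its relative form.

Theorems~\ref{thm:1} and~\ref{thm:3} come from one construction. A rank two object whose exponent differences are small is described by one point of $\PP^1(k)$ for each puncture. We regard these points as the registers of a machine. The base $p$ digits of the exponents form a program, which Frobenius pullback executes. Suitable digits apply a M\"obius transformation to one register, or copy one register into another, and semistability requires certain pairs of registers to be different. This is enough to simulate counters which can be incremented, decremented and reset. Tame representations give periodic computations, while any computation with an infinite past gives a stratified bundle.

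Several ingredients are classical. The relation between representations and Frobenius periodic bundles is that of Lange--Stuhler \cite{LS}, and our valuations are parabolic structures in the sense of Mehta--Seshadri \cite{MS}. Lemma~\ref{lem:digits} is a form of the hypergeometric interlacing condition \cite{BH}; hypergeometric stratified bundles were constructed under digit conditions by Matzat and van der Put \cite{MvdP,vdP}. The budget counter in Section~\ref{sec:proofs} comes from the work of Dufourd--Finkel--Schnoebelen \cite{DFS} and Mayr \cite{Mayr} on reset nets and lossy machines. Theorem~\ref{thm:2} uses Hrushovski's theorem, following the idea of \cite{EM}.

Section~\ref{sec:tame} contains the definitions and two general lemmas. In Section~\ref{sec:frob} we compute Frobenius pullback in rank two. Section~\ref{sec:aut} translates finite automata into linear equations, and Section~\ref{sec:count} builds the counters. Theorems~\ref{thm:1} and~\ref{thm:3} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:eq}, which depends only on Section~\ref{sec:tame}, proves Theorem~\ref{thm:2}.

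\subsection*{Notation and conventions}
The field $k$ is algebraically closed of characteristic $p>0$, and $K=k(z)$. The set $S\subset\mathbb{A}^1(\Fb)$ is finite and $U=\PP^1_k-S$. At $s\in\PP^1(k)$ we write $t$ for the parameter $z-s$ (or $1/z$), $K_s=k((t))$, and $\ord_s$ for the valuation on an algebraic closure of $K_s$ with $\ord_s t=1$. The operators $\partial^{(j)}$ are the divided derivatives with respect to $t$.

The letters $q,Q$ denote powers of $p$. For a vector, line or matrix $x$, we obtain $x^{(Q)}$ by raising all coordinates to the $Q$-th power. The sign $\equiv$ without a modulus means congruence modulo $\ZZ$. Groups of $\Fb$-points are discrete.

\section{Tame representations and their exponents}\label{sec:tame}

A \emph{tame representation} is a continuous homomorphism $\rho:\pi^t(U)\to\GL_r(\Fb)$. For $a\in\ZZ_{(p)}/\ZZ$ let $\chi_a$ be the character $\gamma\mapsto\gamma(t^a)/t^a$ of the inertia group at $s$. The restriction of $\rho$ to this group is a sum $\bigoplus_i\chi_{-a_i}$, and the $a_i$ are the \emph{exponents} of $\rho$ at $s$.

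A stratified bundle on $U$ is an $\Oh_U$-coherent $\mathcal{D}_{U/k}$-module. It is \emph{regular singular} if it extends to a bundle on $\PP^1$ stable under all $t^j\partial^{(j)}$ at each $s\in S$. We use the following facts.

\begin{proposition}[see \cite{Gie,MvdP,Kin15}]\label{prop:facts}
Let $F$ be the absolute $Q$-power Frobenius.
\begin{itemize}
\item[i)] Stratified bundles $E$ are equivalent to sequences of bundles $(E_n)_{n\geq0}$ with isomorphisms $F^*E_{n+1}\simeq E_n$. Here $E_n\subset E_0=E$ consists of the sections killed by $\partial^{(j)}$ for $0<j<Q^n$.
\item[ii)] If $E$ is regular singular, then $E\otimes K_s$ has a basis $(e_i)$ with $t^j\partial^{(j)}e_i=\binom{\alpha_i}{j}e_i$ for all $j$, where $\alpha_i\in\ZZ_p$. The classes of the $\alpha_i$ in $\ZZ_p/\ZZ$ are the \emph{exponents} of $E$ at $s$. They can be read off from the action of the $t^j\partial^{(j)}$ on the fiber of any stable extension.
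\item[iii)] A tame representation defines a regular singular stratified bundle with the same exponents.
\item[iv)] If $c_s\in\ZZ_p$ and $\sum_{s\in S}c_s=0$, there is a regular singular stratified line bundle with exponents $c_s$. If all $c_s$ lie in $\ZZ_{(p)}$, there is a tame character with these exponents.
\end{itemize}
\end{proposition}

\begin{definition}\label{def:system}
A \emph{system} consists of ranks $r_1,\dots,r_m$ and finitely many equations in unknowns $a_{j,s,i}$, where $1\leq j\leq m$, $s\in S$ and $1\leq i\leq r_j$. Each equation states that a linear form with integer coefficients is congruent to a given element of $\ZZ_{(p)}$. A \emph{tame solution} is a tuple of tame representations of ranks $r_1,\dots,r_m$, with a numbering of the exponents at each point which satisfies the equations. A \emph{stratified solution} is defined in the same way, using regular singular stratified bundles.
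\end{definition}

Let $\rho$ be a tame representation, factoring through $\mathrm{Gal}(L/K)$ with $L/K$ finite. Put
\[V_\rho=\{x\in L^r\mid \rho(\gamma)\gamma(x)=x\text{ for all }\gamma\},\qquad v_s(x)=\min_i\ord_s x_i .\]
The space $V_\rho$ has dimension $r$ over $K$. Since the $\rho(\gamma)$ are constant matrices, $v_s$ does not depend on the place of $L$ chosen above $s$. If $(e_i)$ is an eigenbasis of $k^r$ for the inertia group at $s$, and $a_{s,i}\in\ZZ_{(p)}$ represent the corresponding exponents, then the vectors $t^{a_{s,i}}e_i$ form a basis of $V_\rho\otimes K_s$. The map $x\mapsto x^{(Q)}$ sends bases of $V_\rho$ to bases of $V_{\rho^{(Q)}}$, and the exponents of $\rho^{(Q)}$ are $Qa_{s,i}$.

\begin{lemma}\label{lem:degree}
For $0\neq x\in V_\rho$ we have $\sum_{s\in\PP^1}v_s(x)\leq0$. For any representatives $a_{s,i}$ of the exponents, equal to zero outside $S$, the lattices spanned by the $t^{a_{s,i}}e_i$ define a bundle $\V$ on $\PP^1$ with generic fiber $V_\rho$ and degree $-\sum a_{s,i}$.
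\end{lemma}
\begin{proof}
If $x_i\neq 0$, then $[L:K]\sum_s v_s(x)$ is at most the degree of the divisor of $x_i\in L$, which is zero. Let $\varphi\in\GL_r(L)$ have a basis of $V_\rho$ as columns. These columns span the given lattice for almost all $s$, so $\V$ exists. The Galois group multiplies $\det\varphi$ by constants, so the numbers $\ord_s\det\varphi$ are well defined and have sum zero. Finally $\deg\V=\sum_s(\ord_s\det\varphi-\sum_ia_{s,i})$.
\end{proof}

In the other direction we have the following construction.

\begin{lemma}\label{lem:lang}
Let $\tau\in\GL_r(K)$, and let $a_{s,i}\in\frac1{q-1}\ZZ$ be zero for $s\notin S$. Suppose that for each $s\in\PP^1(k)$ there is $b\in\GL_r(K_s)$ such that $B=b\diag(t^{-a_{s,i}})$ satisfies
\[B^{-1}\tau B^{(q)}\in\GL_r(k[[t^{1/(q-1)}]]).\]
Then there is a tame representation with exponents $a_{s,i}$.
\end{lemma}
\begin{proof}
By Lang's theorem there is $Y\in\GL_r(K^{\rm sep})$ with $\tau Y^{(q)}=Y$. The formula $\gamma(Y)=Y\rho(\gamma)$ defines a Galois representation in $\GL_r(\FF_q)$. The Lang covering is finite \'etale and $R=k[[t^{1/(q-1)}]]$ is strictly henselian, so $Y'=B^{-1}Y$ lies in $\GL_r(R)$. For $\gamma$ in the inertia group at $s$ we have $\diag(\chi_{-a_{s,i}}(\gamma))\,\gamma(Y')=Y'\rho(\gamma)$. Reducing modulo the maximal ideal of $R$ shows that $\rho$ restricts to $\bigoplus_i\chi_{-a_{s,i}}$.
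\end{proof}

\section{Frobenius pullback in rank two}\label{sec:frob}

\subsection{Frames}
Let $\ell\in\PP^1(k)$ be a line in $k^2$ and let $w\geq0$ be real. Choose a basis $e,e'$ of $k^2$ with $e\in\ell$, and define on $K_s^2$
\[v_s[\ell,w](xe+x'e')=\min(\ord_s x+w/2,\ \ord_s x'-w/2).\]
This does not depend on the basis, and
\begin{align}
v_s[\ell^{(Q)},Qw](x^{(Q)})&=Q\,v_s[\ell,w](x),\label{eq:V1}\\
v_s[g(s)\ell,w](gx)&=v_s[\ell,w](x)\qquad\text{for }g\in\GL_2(k[[t]])\text{ and }w\leq1.\label{eq:V2}
\end{align}
Formula \eqref{eq:V2} is clear for constant $g$. If $g$ is the identity modulo $t$ and $w\leq 1$, then neither $g$ nor $g^{-1}$ can decrease $v_s[\ell,w]$, which gives the general case.

\begin{definition}
Let $\rho$ be a tame representation of rank two, $\ell\in\PP^1(k)^S$ and $w\in\mathbb{R}_{\geq0}^S$. For $s\notin S$ put $w_s=0$ and take $\ell_s$ arbitrary. A \emph{frame of type $(\ell,w)$} is a matrix $\varphi\in\GL_2(L)$ with columns in $V_\rho$ such that
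\[v_s(\varphi x)-\tfrac12\ord_s\det\varphi=v_s[\ell_s,w_s](x)\qquad\text{for all }s\in\PP^1(k),\ x\in K^2 .\]
\end{definition}

\begin{lemma}\label{lem:frame}
Let $\rho$ have rank two and exponents $a_s,a_s'$.
\begin{itemize}
\item[i)] If $w_s\geq 0$, $w_s\equiv\pm(a_s-a'_s)$ and $\sum w_s<1$, then $\rho$ has a frame of type $(\ell,w)$ for some $\ell$.
\item[ii)] If $\varphi$ is a frame of type $(\ell,w)$, then $\varphi^{(Q)}$ is a frame of $\rho^{(Q)}$ of type $(\ell^{(Q)},Qw)$.
\item[iii)] If $\rho$ has a frame of type $(\ell,w)$, then $\sum_{\ell_s=\ell_0}w_s\leq\sum_{\ell_s\neq\ell_0}w_s$ for every line $\ell_0$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Renumber the exponents and choose representatives so that $a_s-a'_s=w_s$. Write the bundle of Lemma~\ref{lem:degree} as $\V=\Oh(i)\oplus\Oh(j)$ with $i\geq j$. Then $i+j=-\sum(a_s+a_s')$. A nonzero rational section $x$ of $\Oh(i)$ gives
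\[0\geq\sum v_s(x)\geq i+\sum a'_s=\tfrac12\Bigl(i-j-\sum w_s\Bigr),\]
so $i=j$. Take as columns of $\varphi$ a basis of $H^0(\V(-i\infty))$. At each $s$ we have $\varphi=t^n(t^{a_s}e_1,t^{a'_s}e_2)g$ with $n\in\ZZ$ and $g\in\GL_2(k[[t]])$. By \eqref{eq:V2}, $\varphi$ is a frame.

ii) The function $\tilde v(x)=v_s(\varphi^{(Q)}x)-\frac12\ord_s\det\varphi^{(Q)}$ satisfies $\tilde v(x)+\tilde v(y)\leq\ord_s\det(x,y)$. For a basis $e\in\ell_s$, $e'$ of $k^2$, its values on $e^{(Q)}$ and $e'^{(Q)}$ are $Qw_s/2$ and $-Qw_s/2$. The ultrametric inequality gives $\tilde v\geq v_s[\ell_s^{(Q)},Qw_s]$. Taking $y=e^{(Q)}$ and $y=e'^{(Q)}$ gives the opposite inequality.

iii) Apply Lemma~\ref{lem:degree} to $\varphi e$, with $0\neq e\in\ell_0$.
\end{proof}

\subsection{Instructions}
We call an element $\ell\in\PP^1(k)^S$ a \emph{configuration}.

\begin{definition}
An \emph{instruction} $I$ is a triple $(y,y',d)$, with $y\neq y'$ in $S$ and $d\geq1$ an integer, which may in addition be declared to be a \emph{copy}. It is \emph{applicable} to $\ell$ if $\ell_y\neq\ell_{y'}$. In that case put $f=(z-y)/(z-y')$, and let the \emph{matrix} $\lambda\in\GL_2(\Oh(U))$ of $I$ at $\ell$ act by $f^d$ on $\ell_y$ and by $1$ on $\ell_{y'}$. The configuration $I\ell$ is given by
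\[(I\ell)_s=\lambda(s)\ell_s\ \ (s\neq y,y'),\qquad (I\ell)_y=\ell_y,\qquad
(I\ell)_{y'}=\begin{cases}\ell_y&\text{if $I$ is a copy,}\\ \ell_{y'}&\text{otherwise.}\end{cases}\]
A \emph{run} of a sequence $(I_n)$ of instructions is a sequence of configurations such that $I_n$ is applicable to $\ell(n-1)$ and $\ell(n)=I_n\ell(n-1)$.
\end{definition}

A \emph{word} is a sequence of instructions $I_n$, indexed by $n\geq1$ or by $n\leq0$, together with sign vectors $\varepsilon(n)\in\{\pm1\}^S$. We require $\varepsilon(n)=\varepsilon(n-1)$, except that the sign at $y'$ changes when $I_n=(y,y',d)$ is a copy. We assume that all the $d$ are at most some $D$, and we fix a \emph{base} $Q$ with $S\subset\FF_Q$ and $Q>2D+1$. The \emph{digits} and \emph{weights} of the word are
\[d_s(n)=\begin{cases}\varepsilon_s(n-1)\,d&\text{if }I_n=(y,y',d)\text{ and }s\in\{y,y'\},\\0&\text{otherwise,}\end{cases}
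\qquad w_s(n)=\sum_{j>n}d_s(j)Q^{n-j}\in\mathbb{R}.\]
They satisfy
\begin{equation}\label{eq:w}
Qw_s(n-1)=d_s(n)+w_s(n),\qquad\sum_s|w_s(n)|<1,\qquad\varepsilon_s(n)w_s(n)\geq0 .
\end{equation}
The last inequality holds because the first nonzero digit at $s$ after time $n$ has sign $\varepsilon_s(n)$ and dominates the remaining ones.

Since $S\subset\FF_Q$, instructions commute with $\ell\mapsto\ell^{(Q)}$. So replacing $\ell(n)$ by $\ell(n)^{(Q^n)}$ identifies runs with \emph{twisted runs}, which satisfy $\ell(n)=I_n(\ell(n-1)^{(Q)})$. For configurations over $\Fb$ this preserves periodicity.

\begin{lemma}\label{lem:step}
If $I_n$ is applicable to $\ell$, with matrix $\lambda$, then for all $s\in\PP^1(k)$ and $x\in K^2$
\[v_s[\ell_s,Q|w_s(n-1)|](x)=v_s[(I_n\ell)_s,|w_s(n)|](\lambda x)-\tfrac12\ord_s\det\lambda .\]
\end{lemma}
\begin{proof}
Let $I_n=(y,y',d)$. For $s\neq y,y'$ this is \eqref{eq:V2}. For $s\in\{y,y'\}$, \eqref{eq:w} gives $Q|w_s(n-1)|=d+\delta$. Here $\delta=-|w_s(n)|$ if $s=y'$ and $I_n$ is a copy, and $\delta=|w_s(n)|$ otherwise. Write $x=x_1e+x_2e'$ with $e\in\ell_y$ and $e'\in\ell_{y'}$, so that $\lambda x=f^dx_1e+x_2e'$. The left hand side equals
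\begin{align*}
&\min(\ord_y(f^dx_1)+\delta/2,\ \ord_y x_2-\delta/2)-d/2&&\text{at }y,\\
&\min(\ord_{y'}x_2+\delta/2,\ \ord_{y'}(f^dx_1)-\delta/2)+d/2&&\text{at }y'.
\end{align*}
In each case this is the right hand side.
\end{proof}

The next proposition is the link between exponents and runs.

\begin{proposition}\label{prop:run}
\leavevmode
\begin{itemize}
\item[i)] Take a word indexed by $n\geq1$. If some tame representation of rank two has exponents with $a_s-a'_s\equiv w_s(0)$, then the word has a run.
\item[ii)] Take a periodic word indexed by $n\geq1$, with a periodic run over $\Fb$. There are $a_s,a'_s\in\ZZ_{(p)}$ with $a_s-a'_s=w_s(0)$ and $\sum_s(a_s+a'_s)=0$. Every such family is the family of exponents of a tame representation.
\item[iii)] Take a word indexed by $n\leq0$ which has a run, and put $\alpha_s=-\sum_{j\leq0}d_s(j)Q^{-j}\in\ZZ_p$. There are $a_s,a'_s\in\ZZ_p$ with $a_s-a'_s=\alpha_s$ and $\sum_s(a_s+a'_s)=0$. Every such family is the family of exponents of a regular singular stratified bundle.
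\end{itemize}
\end{proposition}
\begin{proof}
i) By Lemma~\ref{lem:frame}~i), the representation $\rho$ has a frame of some type $(\ell(0),|w(0)|)$. Suppose that $\rho^{(Q^{n-1})}$ has a frame $\varphi$ of type $(\ell(n-1),|w(n-1)|)$, and let $I_n=(y,y',d)$. Then $\varphi^{(Q)}$ has type $(\ell(n-1)^{(Q)},Q|w(n-1)|)$. By \eqref{eq:w}, its weights at $y$ and $y'$ together exceed the sum of its other weights by at least $2d-\sum_s|w_s(n)|>0$. By Lemma~\ref{lem:frame}~iii), $I_n$ is applicable to $\ell(n-1)^{(Q)}$. Let $\lambda$ be its matrix and $\ell(n)$ the result. By Lemma~\ref{lem:step}, $\varphi^{(Q)}\lambda^{-1}$ is a frame of type $(\ell(n),|w(n)|)$. By induction we obtain a twisted run.

In ii) and iii), two families as in the statement differ by $(c_s,c_s)$ with $\sum c_s=0$. By Proposition~\ref{prop:facts}~iv) it is enough to realize one family. Let $\ell(n)$ be the twisted run and $\lambda_n$ the matrix of $I_n$ at $\ell(n-1)^{(Q)}$. Put $\Phi_n(x)=\lambda_nx^{(Q)}$ and $v^n_s=v_s[\ell_s(n),|w_s(n)|]$. For $i<j$, the composite $\Phi=\Phi_j\circ\dots\circ\Phi_{i+1}$ has the form $x\mapsto\tau x^{(q)}$ with $q=Q^{j-i}$ and $\tau\in\GL_2(\Oh(U))$. By \eqref{eq:V1} and Lemma~\ref{lem:step},
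\begin{equation}\label{eq:Phi}
v^j_s(\Phi x)=q\,v^i_s(x)+M_s/2,\qquad M_s=\ord_s\det\tau=\sum_{i<n\leq j}Q^{j-n}\ord_s\det\lambda_n .
\end{equation}
Note that $\sum_{s\in S}M_s=0$ and $\ord_s\det\lambda_n=\pm d_s(n)$.

ii) Take $i=0$ and let $j$ be a common period of the word and the twisted run. Fix $s\in S$, and put $\mu=M_s/(2(q-1))$ and $a^\pm=\mu\pm|w_s(0)|/2$. The integer $(q-1)w_s(0)=\sum_{n=1}^jd_s(n)Q^{j-n}$ has the same parity as $M_s$, so $a^\pm\in\frac1{q-1}\ZZ$. Let $e^+,e^-$ be a basis of $k^2$ with $e^+\in\ell_s(0)$. If $\Phi(e^\pm)=xe^++x'e^-$, then \eqref{eq:Phi} says
\[\min(\ord_s x+a^+,\ \ord_s x'+a^-)=qa^\pm .\]
Hence, for $B=(t^{-a^+}e^+,t^{-a^-}e^-)$, the matrix $B^{-1}\tau B^{(q)}$ is integral. Its determinant has order $2\mu+M_s-2q\mu=0$. Lemma~\ref{lem:lang} gives a tame representation with exponents $a^\pm$ at $s$, and their sum over all $s$ is zero.

iii) Take $j=0$ and $i=-n$, and write $\tau_n$ for $\tau$. Then $\tau_{n+1}=\tau_n\lambda_{-n}^{(Q^n)}$. By Proposition~\ref{prop:facts}~i) there is a stratification on $\Oh_U^2$ for which the columns of $\tau_n$ are killed by $\partial^{(l)}$ for $0<l<Q^n$.

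Fix $s\in S$. As $w(0)=0$, the function $v_s^0$ is the minimum of the orders of the two coordinates. Put $N_s=Q^nw_s(-n)=\sum_{-n<l\leq0}d_s(l)Q^{-l}$. Take a basis $e^+,e^-$ of $k^2$ with $e^+\in\ell_s(-n)$, and put $h^\pm=\Phi(e^\pm)$. By \eqref{eq:Phi}, the integers $\nu^\pm=v^0_s(h^\pm)$ are $(M_s\pm|N_s|)/2$. Their sum is $\ord_s\det(h^+,h^-)$. So the vectors $t^{-\nu^\pm}h^\pm$ form a basis of $\Oh_{\PP^1,s}^2$. For $l<Q^n$, the operator $t^l\partial^{(l)}$ acts on them by $\binom{-\nu^\pm}{l}$.

Since $n$ is arbitrary, the bundle is regular singular. Its exponents at $s$ are the $p$-adic limits of $-(M_s+N_s)/2$ and $-(M_s-N_s)/2$. Their difference is $\alpha_s$, and their sum over all $s$ is zero.
\end{proof}

\section{Automata as linear equations}\label{sec:aut}

We first need a way to force an exponent to have digits $0$ and $1$. Fix three distinct points $y_1,y_2,y_3\in S$. Let $Q=Q_0^2$, where $Q_0\geq4$ is a power of $p$ with $S\subset\FF_{Q_0}$. Put $\theta=1/(Q-1)$ and $\eta=Q_0\theta$. A rank two object has \emph{type $H(\beta)$} if its exponents are
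\[(0,\ \beta-\eta-\theta)\text{ at }y_1,\qquad(\eta,\ -\beta)\text{ at }y_2,\qquad(\theta,\ 0)\text{ at }y_3,\]
and zero at the other points of $S$.

\begin{lemma}\label{lem:digits}
A tame representation of type $H(\beta)$ exists if and only if $\beta\equiv\sum_{n\geq1}\delta(n)Q^{-n}$ for a periodic sequence $\delta(n)\in\{0,1\}$. For any $\delta(n)\in\{0,1\}$, $n\leq0$, there is a regular singular stratified bundle of type $H(\beta)$ with $\beta=-\sum_{n\leq0}\delta(n)Q^{-n}\in\ZZ_p$.
\end{lemma}
\begin{proof}
Given $\delta$, consider the following word in base $Q_0$, with no copies and all signs positive:
\[I_{2n-1}=(y_1,y_2,1),\qquad I_{2n}=\begin{cases}(y_2,y_3,1)&\text{if }\delta(n)=1,\\(y_1,y_3,1)&\text{if }\delta(n)=0.\end{cases}\]
Its instructions permute the finite set of configurations over $\FF_{Q_0}$ in which $\ell_{y_1},\ell_{y_2},\ell_{y_3}$ are distinct. So the word has a run, and the run is periodic if $\delta$ is. The numbers $w_s(0)$, respectively $\alpha_s$, at $y_1,y_2,y_3$ are $\eta+\theta-\beta$, $\eta+\beta$, $\theta$. These are the differences of the exponents in $H(\beta)$, whose total sum is zero. Proposition~\ref{prop:run} gives both existence statements.

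Conversely let $\rho$ be tame of type $H(\beta)$ with $0\leq\beta<1$, and suppose $\beta>\theta$. Put $\eta'=1-\eta$, so $\theta<\eta'<1$. Use the representatives $(0,\beta+\eta'-\theta)$, $(-\eta',-\beta)$, $(\theta,0)$ in Lemma~\ref{lem:degree}. The bundle $\V$ has degree zero, so $h^0(\V)\geq2$. Hence it has a nonzero section $x$ whose first coordinate, in the given basis at $y_1$, vanishes at $y_1$. Then
\[\sum_s v_s(x)\geq\min(1,\ \beta+\eta'-\theta)-\max(\beta,\eta')>0,\]
a contradiction. Now $\rho^{(Q^n)}$ has type $H(Q^n\beta)$, so the fractional part $\beta_n$ of $Q^n\beta$ lies in $[0,\theta]$ for all $n\geq 0$. The integers $\delta(n)=Q\beta_{n-1}-\beta_n$ are therefore $0$ or $1$. They are periodic because $\beta\in\ZZ_{(p)}$.
\end{proof}

An \emph{automaton} is a finite directed graph whose edges are labelled by instructions. A run of a path is a run of its sequence of labels.

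\begin{proposition}\label{prop:aut}
Let $|S|\geq3$. For every automaton there are a power $Q$ of $p$, a system with all ranks equal to two, and integral linear forms $\beta_e$ in its unknowns, indexed by the edges, such that:
\begin{itemize}
\item[i)] for every tame solution there is a periodic path $(e_n)_{n\geq1}$ which has a run and satisfies $\beta_e\equiv\sum_{e_n=e}Q^{-n}$ for all $e$;
\item[ii)] every periodic path with a periodic run over $\Fb$ arises in this way from a tame solution;
\item[iii)] for every path $(e_n)_{n\leq0}$ which has a run, there is a stratified solution with $\beta_e\equiv-\sum_{e_n=e}Q^{-n}$ in $\ZZ_p/\ZZ$ for all $e$.
\end{itemize}
\end{proposition}
\begin{proof}
Replace the graph by its finite covering whose vertices are pairs of a vertex and a sign vector, the signs changing along edges as they do in a word. Paths lift to this covering, and periodic paths lift to periodic paths. The form $\beta_e$ of an original edge will be the sum of the forms of its lifts. We may thus assume that each edge $e$ has digits $d_s(e)$ and that each path defines a word.

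Choose $Q=Q_0^2$ as above, large enough to be a base for these words and to exceed the number of edges by at least two. The system involves one object $\rho_e$ for each edge and one further object $\rho_0$, with exponents $a_s,a'_s$. Let $-\beta_e$ be the second exponent of $\rho_e$ at $y_2$. The equations say that $\rho_e$ has type $H(\beta_e)$ and that
\[\sum_e\beta_e\equiv\theta,\qquad
\sum_{e\text{ ends at }v}\beta_e\equiv Q\sum_{e\text{ starts at }v}\beta_e,\qquad
a_s-a'_s\equiv\sum_ed_s(e)\beta_e\]
for all vertices $v$ and all $s\in S$.

Take a tame solution. By Lemma~\ref{lem:digits}, $\beta_e\equiv\sum_{n\geq1}\delta_e(n)Q^{-n}$ with periodic digits in $\{0,1\}$. Expansions in base $Q$ with digits at most $Q-2$ are unique. So the first equation says that for each $n$ exactly one edge $e_n$ has $\delta_{e_n}(n)=1$. The second says that $e_n$ ends where $e_{n+1}$ starts. The third says that $a_s-a'_s\equiv w_s(0)$ for the word of this path. Proposition~\ref{prop:run}~i) then gives a run, which proves i).

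Conversely, the values of $\beta_e$ attached to a path in ii) or iii) satisfy the first two equations. Moreover $\sum_ed_s(e)\beta_e$ equals $w_s(0)$, respectively $\alpha_s$. Lemma~\ref{lem:digits} provides the $\rho_e$, and Proposition~\ref{prop:run} provides $\rho_0$.
\end{proof}

\section{Counters}\label{sec:count}

A \emph{program} with $l$ counters is a finite directed graph whose edges are labelled $\mathsf{inc}_i$, $\mathsf{dec}_i$, $\mathsf{reset}_i$ (for $1\leq i\leq l$) or $\mathsf{idle}$. These operations respectively add $1$ to the $i$-th coordinate of a vector in $\NN^l$, subtract $1$ from it, set it to $0$, and do nothing. A \emph{computation} along a path is a sequence of vectors in $\NN^l$ related by the operations of the path. In particular $\mathsf{dec}_i$ cannot be applied to a counter which is zero. There is no test for a counter being zero.

Let $q=p^3$, let $p_1,\dots,p_l$ be distinct primes and let $P$ be their product. Choose distinct $y_1,\dots,y_4\in\FF_q^\times$, and elements $u_i\in\Fb$ of degree $p_i$ over $\FF_q$. Put
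\[S=\{y_1,\dots,y_4,u_1,\dots,u_l\},\qquad d_0=q^P-1,\qquad d_i=q^{P/p_i}-1.\]
The function $f=(z-y_1)/(z-y_2)$ is an automorphism of $\PP^1$ over $\FF_q$. So for $s\in S-\{y_1,y_2\}$ and $i\geq1$, we have $f(s)^{d_i}\neq1$ exactly when $s=u_i$. The same holds with $y_3,y_4$ in place of $y_1,y_2$. Therefore the instructions
\[A_i=(y_1,y_2,d_i),\qquad B_i=(y_3,y_4,d_i)\]
change only $\ell_{u_i}$. Replacing $d_i$ by $d_i(d_0-1)$ gives their inverses $A_i^{-1}$, $B_i^{-1}$.

The instruction $T_i=(y_1,u_i,d_0)$ changes nothing, and is applicable exactly when $\ell_{u_i}\neq\ell_{y_1}$. Let $T_i'$ be the same triple declared to be a copy. Its only effect is to replace $\ell_{u_i}$ by $\ell_{y_1}$. We turn a program into an automaton by subdividing its edges:
\[\mathsf{inc}_i:\ A_i,B_i;\qquad \mathsf{dec}_i:\ T_i,B_i^{-1},A_i^{-1};\qquad\mathsf{reset}_i:\ A_i,B_i,T'_i;\qquad\mathsf{idle}:\ (y_1,y_2,d_0).\]

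\begin{lemma}\label{lem:count}
\leavevmode
\begin{itemize}
\item[i)] If a periodic path resets every counter and has a run, then it carries a periodic computation.
\item[ii)] If a periodic path carries a periodic computation, then it has a periodic run over $\Fb$.
\item[iii)] If $k\neq\Fb$, every path which carries a computation has a run.
\end{itemize}
\end{lemma}
\begin{proof}
The lines $L_j=\ell_{y_j}$ are constant along a run. The pair $A_i,B_i$ acts on $\ell_{u_i}$ by a matrix $g_i\in\GL_2(k)$ which depends only on $L_1,\dots,L_4$.

i) After the first period, let $n_i$ be the number of $\mathsf{inc}_i$ minus the number of $\mathsf{dec}_i$ since the last $\mathsf{reset}_i$. Then $\ell_{u_i}=g_i^{n_i}L_1$. If $n_i=0$, the instruction $T_i$ is not applicable, so the next operation is not $\mathsf{dec}_i$. Thus all $n_i$ stay nonnegative. They depend only on the path, so they are periodic.

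ii) and iii) Let $L_1,\dots,L_4$ be spanned by $(1,0)$, $(0,1)$, $(1,1)$, $(\xi-1,\xi)$. Then
\[g_i=\left(1+(c'-1)\begin{pmatrix}\xi&1-\xi\\ \xi&1-\xi\end{pmatrix}\right)\begin{pmatrix}c&0\\0&1\end{pmatrix},\]
where $c,c'\in\Fb^\times$ depend on $i$ and are different from $1$. Its determinant is $cc'$ and its trace is $c+c'+(c-1)(c'-1)\xi$.

Suppose that $\xi$ is transcendental over $\FF_p$. Then the ratio of the eigenvalues of $g_i$ is not a root of unity, so all positive powers of $g_i$ have the same two eigenlines. Since $g_iL_1\neq L_1$, we get $g_i^nL_1\neq L_1$ for all $n\geq1$. Each of these conditions is the nonvanishing of a polynomial in $\xi$, so any finite number of them also hold for some $\xi\in\Fb$.

Given a computation $(n_1,\dots,n_l)$, put $\ell_{u_i}=g_i^{n_i}L_1$ between operations. All instructions are applicable provided $g_i^nL_1\neq L_1$ for $1\leq n\leq n_i+1$, for all values $n_i$ which occur. In ii) these are finitely many conditions and we take $\xi\in\Fb$. In iii) we take $\xi$ transcendental.
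\end{proof}

\section{Failure of approximation and undecidability}\label{sec:proofs}

For two counters $i\neq j$, let $\mathsf{flush}_{i,j}$ be the following piece of program: repeat $(\mathsf{dec}_i,\mathsf{inc}_j)$ any number of times; do $\mathsf{reset}_i$; repeat $(\mathsf{dec}_j,\mathsf{inc}_i)$ any number of times; do $\mathsf{reset}_j$. It resets both counters and never increases their sum. If counter $j$ starts at zero, it can be traversed so as to restore both values.

\subsection{Stratified solutions which are not approximated by tame ones}

\begin{theorem}\label{thm:fail}
Let $k\neq\Fb$. There are a set $S$ of six points, a system with all ranks equal to two and an integral linear form $\beta$, such that $\beta\equiv0$ on every tame solution, while $\beta\notin\ZZ_{(p)}/\ZZ$ on some stratified solution.
\end{theorem}
\begin{proof}
Consider the program with two counters which performs $\mathsf{dec}_1$, then $\mathsf{flush}_{1,2}$, and then returns to its start. Apply Proposition~\ref{prop:aut} to its automaton. Let $e$ be the first edge of the initial $\mathsf{dec}_1$, and put $\beta=\beta_e$.

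A tame solution with $\beta\not\equiv0$ gives a periodic path through $e$ which has a run. This path resets both counters, so by Lemma~\ref{lem:count}~i) it carries a periodic computation. That is impossible, because the sum of the counters strictly decreases between two passages through $e$.

On the other hand, one round of the program can lead from $(n,0)$ to $(n-1,0)$, for any $n\geq1$. Concatenating these rounds for $n=\dots,3,2,1$ gives a computation along a path indexed by the nonpositive integers. By Lemma~\ref{lem:count}~iii) and Proposition~\ref{prop:aut}~iii), there is a stratified solution with $-\beta\equiv\sum_{e_n=e}Q^{-n}$. This $p$-adic number has infinitely many nonzero digits, with unbounded gaps between them. So it is irrational.
\end{proof}

\subsection{Recursively enumerable sets}

\begin{proposition}\label{prop:re}
Let $W\subset\NN$ be recursively enumerable. There are a finite set $S\subset\Fb^\times$, a system with all ranks equal to two, integral linear forms $\beta,\beta'$ and a power $Q$ of $p$, such that $n\in W$ if and only if some tame solution satisfies
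\begin{equation}\label{eq:input}
\beta\equiv Q^{10n+4}\beta',\qquad\beta\not\equiv Q^j\beta'\quad\text{for }0\leq j<10n+4 .
\end{equation}
\end{proposition}
\begin{proof}
A Minsky machine is a deterministic machine with finitely many counters and commands of two kinds: ``increment counter $i$'', and ``if counter $i$ is zero go to one command, otherwise decrement it and go to another''. Such machines compute all partial recursive functions \cite{Min}. So there is one, with counters $1,\dots,l-1$, which behaves as follows when started with $n$ in counter $1$ and zero in the others.

It first moves counter $1$ into counter $2$, by the loop ``if counter $1$ is zero exit, otherwise decrement it and increment counter $2$''. None of its later commands leads back to this loop. It then halts if and only if $n\in W$. When it halts, counter $1$ contains $n$ and the others are zero.

We make this into a program with one more counter, numbered $l$. An increment of counter $i$ becomes $(\mathsf{dec}_l,\mathsf{inc}_i)$. A conditional command becomes a choice between $\mathsf{reset}_i$, for the zero branch, and $(\mathsf{dec}_i,\mathsf{inc}_l)$, for the other branch. We insert an idle edge $e$ before the initial loop and an idle edge $e'$ after its exit. After the halting command, the program resets the counters $2,\dots,l-1$, performs $\mathsf{flush}_{l,2}$ and returns to the start of $e$. Apply Proposition~\ref{prop:aut} to the automaton of this program, and put $\beta=\beta_e$ and $\beta'=\beta_{e'}$.

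Suppose that a tame solution satisfies \eqref{eq:input}. Since $\beta\not\equiv\beta'$, its periodic path contains $e$ or $e'$. It therefore consists of complete rounds of the program, each of which resets every counter. By Lemma~\ref{lem:count}~i) it carries a periodic computation.

Increments and decrements come in pairs, so the sum of all the counters can be periodic only if every reset is applied to a counter which is already zero. At the start of a round the counters $2,\dots,l-1$ are zero. Hence each round faithfully follows the Minsky machine on some input $n_0$, until it halts. Thus $n_0\in W$. The round restores all the counters, so all rounds are the same.

Let $\Lambda$ be the number of instructions in a round. One passage through the initial loop takes $3+2+3+2=10$ instructions, and the exit takes $3$. So $e'$ occurs $10n_0+4<\Lambda$ steps after $e$, and each of them occurs once per round. Since $Q^j\beta'\equiv\sum_{i\geq1,\ e_{i+j}=e'}Q^{-i}$, we find
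\[\beta\equiv Q^j\beta'\iff j=10n_0+4\pmod\Lambda .\]
Condition \eqref{eq:input} therefore says that $n=n_0$, and so $n\in W$.

Conversely let $n\in W$. Start with $n$ in counter $1$ and a large enough value in counter $l$, and follow the Minsky machine. This gives a periodic computation. Lemma~\ref{lem:count}~ii) and Proposition~\ref{prop:aut}~ii) give a tame solution, which satisfies \eqref{eq:input} by the same calculation.
\end{proof}

It remains to pass to three points. Fix a topological generator of $\varprojlim_{p\nmid N}\mu_N$. It determines, up to conjugacy, a generator $\gamma_s$ of the tame inertia at each puncture of each curve over $k$. It also gives an isomorphism $\ZZ_{(p)}/\ZZ\simeq\Fb^\times$, namely $a\mapsto\chi_{-a}(\gamma_s)$, which sends the exponents at $s$ to the eigenvalues of $\gamma_s$.

\begin{theorem}\label{thm:undec}
Let $X=\PP^1_k-\{0,1,\infty\}$ and let $W\subset\NN$ be recursively enumerable. There are a reductive group $G$ over $\Fb$, conjugacy classes $C_0,C_\infty$, and a computable sequence of constructible subsets $C_1(n)\subset G$ stable under conjugation, with the following property. A number $n$ lies in $W$ if and only if there is a continuous homomorphism $\rho:\pi^t(X)\to G(\Fb)$ with
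\[\rho(\gamma_0)\in C_0,\qquad\rho(\gamma_1)\in C_1(n),\qquad\rho(\gamma_\infty)\in C_\infty .\]
\end{theorem}
\begin{proof}
Take the data of Proposition~\ref{prop:re}, with $m$ objects of rank two. Choose $N$ prime to $p$ with $S\subset\mu_N$. Put $H=\GL_2^m$ and $G=H^{\mu_N}\rtimes\mu_N$, where $\mu_N$ permutes the factors by translation.

In terms of eigenvalues, the system and the conditions \eqref{eq:input} are monomial equations and inequations. Together with the condition that the components at $s\notin S$ be trivial, they define a locally closed subset $Z(n)$ of the diagonal torus of $H^{\mu_N}$. Let $C_1(n)$ be the union of the $G$-conjugates of $Z(n)$. It is constructible, and computable from $n$ by elimination.

Let $X_N=\mathbb{G}_m-\mu_N\to X$ be the covering $z\mapsto z^N$, and let $\psi:\pi^t(X)\to\mu_N$ be its character. Then $\zeta=\psi(\gamma_0)$ generates $\mu_N$, while $\psi(\gamma_1)=1$ and $\psi(\gamma_\infty)=\zeta^{-1}$. Let $C_0$ and $C_\infty$ be the classes of $\zeta$ and $\zeta^{-1}$ in $G$. An element of $G$ above $\zeta^{\pm1}$ lies in the corresponding class exactly when its $N$-th power is trivial. Any $\rho$ as in the statement lifts $\psi$, because $\PP^1$ is simply connected.

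A homomorphism $\rho$ lifting $\psi$ gives $\rho':\pi^t(X_N)\to H$, by restriction and projection to one factor. Every $\rho'$ arises in this way, by induction. Take a tangential base point at $1$, so that the factors of $H^{\mu_N}$ are indexed by the punctures of $X_N$ above $1$. Then the component of $\rho(\gamma_1)$ at $s$ is conjugate to $\rho'(\gamma_s)$. Moreover $\rho(\gamma_0)^N=\rho(\gamma_\infty)^N=1$ exactly when $\rho'$ is unramified at $0$ and $\infty$.

If $\rho$ is as in the statement, conjugate it so that $\rho(\gamma_1)\in Z(n)$. Then $\rho'$ is a tame solution on $\PP^1-S$ satisfying \eqref{eq:input}. Conversely, such a solution induces a $\rho$ as in the statement. Proposition~\ref{prop:re} concludes the proof.
\end{proof}

Theorem~\ref{thm:1} follows by taking $W$ not recursive.

\section{Systems of equations}\label{sec:eq}

We finally show that the inequations in Section~\ref{sec:proofs} cannot be avoided. We use Hrushovski's theorem \cite{Hru}, in the form of \cite[Thm.~0.1]{Var}: if $C$ and $Z$ are irreducible varieties over $\Fb$, with $Z$ defined over $\FF_q$, and $c_1,c_2:C\to Z$ are dominant, then for all large $n$ there is $x\in C(\Fb)$ with $c_2(x)=\mathrm{Frob}_q^n(c_1(x))$.

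\begin{lemma}\label{lem:cycle}
Let $Z$ be a variety over $\Fb$, possibly reducible, and let $R\subset Z\times Z$ be constructible. Call $x_0,\dots,x_n$ a \emph{chain} if $(x_{i-1},x_i)\in R$ for all $i$. If there are arbitrarily long chains in $Z(k)$, then there is a chain in $Z(\Fb)$ with $n\geq1$ and $x_n=x_0$.
\end{lemma}
\begin{proof}
We use induction on $\dim Z$. Write $R$ as a finite union of irreducible locally closed sets $R_j$. Form the directed graph whose vertices are the $c$ irreducible components of $Z$, and whose edges are those $R_j$ both of whose projections are dense in components.

Suppose that this graph has an oriented cycle, through a component $Z_0$. The variety of chains following the cycle has a point lying over the generic points of all its edges. The closure of this point is irreducible and dominates $Z_0$ at both ends. Let everything be defined over $\FF_q$. Hrushovski's theorem gives a chain from some $x\in Z_0(\Fb)$ to $\mathrm{Frob}_q^n(x)$. Its successive images under $\mathrm{Frob}_q^n$ concatenate to a closed chain.

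Suppose that there is no oriented cycle. Let $Z'$ be the union of the pairwise intersections of the components and of the closures of those projections of the $R_j$ which are not dense in a component. Then $\dim Z'<\dim Z$, and every chain with $c$ steps meets $Z'$. Let $R'$ be the constructible set of pairs in $Z'$ joined by a chain with between $1$ and $c+1$ steps. It has arbitrarily long chains, so the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{thm:eq}
A system has a stratified solution if and only if it has a tame solution. There is an algorithm which decides whether it does.
\end{theorem}
\begin{proof}
A tame solution gives a stratified one by Proposition~\ref{prop:facts}~iii). Write the system as $Aa\equiv c$, with $A$ an integer matrix, and choose $Q$ so that $(Q-1)c$ is integral. Let $F$ be the $Q$-power Frobenius. To lighten the notation we treat one object of rank $r$. For several objects, all the data below other than $\kappa$ are taken separately for each.

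\emph{The relation.} A \emph{state} consists of:
\begin{itemize}
\item a bundle $\V=\bigoplus_{i=1}^r\Oh(n_i\infty)$ with $-|S|\leq n_i\leq0$;
\item for each $s\in S$, a matrix $b_s\in\GL_r(k)$ and a total order $\prec_s$ on $\{1,\dots,r\}$;
\item an integer vector $\kappa$ at distance at most $1$ from the set of all $Aw-c$, where the entries of $w$ lie in $[0,1]$.
\end{itemize}
The states form a variety $Z$ over $\Fb$. Let $R$ consist of the pairs of states, the second written with primes, for which there are digits $d_{s,i}\in\{0,\dots,Q-1\}$ and an isomorphism $\tau:F^*\V|_U\to\V'|_U$ such that:
\begin{itemize}
\item[a)] at each $s\in S$, the matrix $g=b_s'^{-1}\tau b_s^{(Q)}\diag(t^{-d_{s,i}})$ lies in $\GL_r(k[[t]])$, and $t$ divides $g_{hi}$ whenever $h\prec'_si$;
\item[b)] $h\prec_si$ if and only if $d_{s,h}<d_{s,i}$, or $d_{s,h}=d_{s,i}$ and $h\prec'_si$;
\item[c)] $\kappa'=Q\kappa-Ad+(Q-1)c$.
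\end{itemize}
By a), $\tau$ ranges over a finite-dimensional space. So $R$ is constructible, and it is computable from the system.

\emph{A closed chain gives a tame solution.} Repeat the chain periodically, with period $j$. Let $d(n)$ and $\tau_n$ belong to its $n$-th step, and put $w(n)=\sum_{l>n}d(l)Q^{n-l}$. The entries of $w(n)$ lie in $[0,1]\cap\frac1{Q^j-1}\ZZ$. By b), if $h\prec_si$ at time $n$, then $w_{s,h}(n)\leq w_{s,i}(n)$. At $s\in S$ put $B_n=b_s(n)\diag(t^{-w_{s,i}(n)})$. Then
\[B_n^{-1}\tau_nB_{n-1}^{(Q)}=\bigl(t^{w_{s,h}(n)-w_{s,i}(n)}g_{hi}\bigr)_{h,i}.\]
By a), this matrix is integral and its determinant is a unit. Apply Lemma~\ref{lem:lang} to $\tau_j\tau_{j-1}^{(Q)}\cdots\tau_1^{(Q^{j-1})}$, using local bases of $\V$ outside $S$. We obtain a tame representation with exponents $w(0)$. By c), the periodic sequence $Aw(n)-c-\kappa(n)$ is multiplied by $Q$ at each step, so it is zero. Hence $Aw(0)\equiv c$.

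\emph{A stratified solution gives arbitrarily long chains.} Let $E$ be a solution. Take bases $(e_i)$ at each $s\in S$, and $\alpha=(\alpha_{s,i})$, as in Proposition~\ref{prop:facts}~ii). Let $\nu(n)$ be the integer vector with entries in $[0,Q^n)$ which is congruent to $-\alpha$ modulo $Q^n$. The vectors $t^{\nu_{s,i}(n)}e_i$ form a basis $e(n)$ of $E_n\otimes K_s$. These bases define an extension $\V_n$ of $E_n$ to $\PP^1$, with
\[\V_0(-Q^nS)\subset F^{n*}\V_n\subset\V_0 .\]
So for large $n$ we can identify $\V_n$ with one of the bundles allowed in a state. Write $e(n)=b_s(n)u_n$, with $b_s(n)$ constant and $u_n$ equal to the identity modulo $t$. Order the indices at $s$ by the size of $\nu_{s,i}(n)$, breaking ties by the size of $i$. Put
\[\kappa(n)=Q^{-n}A(\nu(n)+\alpha)-c .\]
Since $A\alpha\equiv c$, the vector $Q^n\kappa(n)$ has integer entries. They are divisible by $Q^n$ in $\ZZ_p$, so $\kappa(n)$ is integral. For large $n$ it satisfies the required bound, with $w=Q^{-n}\nu(n)$. We have thus defined a state $x_n$ for all large $n$.

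We claim that $(x_{n+1},x_n)\in R$. Take $d=Q^{-n}(\nu(n+1)-\nu(n))$, and let $\tau$ be the isomorphism $F^*E_{n+1}\simeq E_n$. Conditions b) and c) follow from the definitions. At $s$ write $\Delta=\diag(t^{d_{s,i}})$. Then $\tau e(n+1)^{(Q)}=e(n)\Delta$, so
\[g=u_n\,\Delta\,(u_{n+1}^{(Q)})^{-1}\Delta^{-1}.\]
The matrix $u_{n+1}^{(Q)}$ is the identity modulo $t^Q$, and $0\leq d_{s,i}<Q$. So $g$ is the identity modulo $t$, which gives a).

By Lemma~\ref{lem:cycle}, the following are now equivalent: there is a stratified solution; there are arbitrarily long chains; there is a closed chain; there is a tame solution. For each $n$, elimination decides whether there is a chain with $n$ steps, and whether there is a closed one. For some $n$ either the first answer is no or the second is yes, and this gives the algorithm.
\end{proof}

\end{document}
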